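\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[paper=a4paper,margin=3.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\kk{\Bbbk}
\newcommand\cA{\mathcal A}
\newcommand\cJ{\mathcal J}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\fG{\mathfrak G}
\newcommand\fT{\mathfrak T}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\Conf{Conf}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Pf{Pf}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\td{trdeg}

\begin{document}
\title[A polynomiality principle]{A polynomiality principle for generic linear spaces of matrices}
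\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum likelihood degree of a generic linear concentration model and the algebraic degree of semidefinite programming are known to be polynomial in the size $n$ of the matrices. We prove that, for large $n$, this is an instance of a general law. Take any problem about a generic linear space of symmetric matrices of fixed dimension, stated in terms of the determinant, its complementary minors and their derivatives, up to scale, with arbitrary quantifiers. Then the Euler characteristic and the degree of its set of solutions are eventually polynomial in $n$. The same holds for general matrices, for skew-symmetric matrices, and for generic hypersurfaces of degree $n$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Gaussian models and polynomial degrees}
Let $\cL$ be a general linear space of symmetric $n\times n$ matrices, of fixed dimension, and let $\cL^{-1}$ be the closure of the set of inverses of its elements. The degree of $\cL^{-1}$ is the maximum likelihood degree (ML-degree) of the Gaussian model whose concentration matrices lie in $\cL$. Sturmfels and Uhler \cite{SU} conjectured that it is a polynomial in $n$. Manivel, Micha{\l}ek, Monin, Seynnaeve and Vodi\v{c}ka \cite{MMMSV} proved this, together with the analogous statement for the algebraic degree of semidefinite programming.

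Their proofs use explicit formulas from the Schubert calculus of complete quadrics, and so are tied to these two invariants. They ask which other intersection numbers are polynomial \cite[\S8.3]{MMMSV}. They also recall the conjecture of Sturmfels, Timme and Zwiernik \cite{STZ} that the ML-degree of a generic linear \emph{covariance} model is polynomial; see \cite{CMR} for dimension two. We show that, for large $n$, polynomiality follows from the logical form of a problem alone.

\subsection*{Enumerative problems}
Fix $d\geq1$. To symmetric $n\times n$ matrices $A=(A_0,\dots,A_d)$ we attach
\[
Q(x)=A_0+x_1A_1+\dots+x_dA_d,\qquad P(x)=\det Q(x),\qquad x\in\CC^d .
\]
For finite sets $I,J$ of positive integers, of the same size, we put
\[
\Delta_{IJ}(x)=P(x)\,\det\big((Q(x)^{-1})_{IJ}\big).
\]
Up to sign, this is a minor of $Q(x)$ of size $n-|I|$. In particular $\Delta_{\emptyset\emptyset}=P$.

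\begin{defi}\label{def:formula}
Variables range over $\CC$, and a \emph{point} is a $d$-tuple of variables. An \emph{equation} is the vanishing of a complex polynomial in the variables, in the symbol $n$, and in finitely many derivatives $\partial^\alpha\Delta_{IJ}(y_i)$ at points $y_1,\dots,y_m$. For each $i$, this polynomial must be homogeneous in the quantities attached to $y_i$. A \emph{formula} is built from finitely many equations by means of $\wedge,\vee,\neg,\exists,\forall$.
\end{defi}

A formula $\varphi$ with $q$ free variables makes sense for all large $n$, and defines a constructible set $\varphi(A)\subset\CC^q$. Here is our main result.

\begin{thm}\label{thm:main}
Let $\varphi$ be a formula. For $n$ large and $A$ general, the dimension of $\varphi(A)$ does not depend on $n$, and its Euler characteristic and its degree are polynomials in $n$. In particular, if $\varphi(A)$ is finite, then its cardinality is a polynomial in $n$.
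\end{thm}

The degree is that of the top-dimensional part of the closure. For $q=0$ the theorem is a zero-one law: a statement is either true for all large $n$, or false for all large $n$.

Small values of $n$ must be excluded. For $d=1$, the equation $xP'(x)=5P(x)$ has $n$ solutions if $n\neq5$, but only four if $n=5$. Thus Theorem \ref{thm:main} does not recover the validity for \emph{all} $n$ of the results of \cite{MMMSV}, nor their closed formulas.

The principle is not special to symmetric matrices.

\begin{thm}\label{thm:types}
Theorem \ref{thm:main} also holds for general $n\times n$ matrices, and for skew-symmetric $2n\times2n$ matrices with Pfaffians in place of minors. It holds as well when $P$ is a general polynomial of degree $n$ in $d$ variables, for formulas in $P$ and its derivatives.
\end{thm}

By the last case, every such question about a general hypersurface has a Pl\"ucker formula. For instance, one may count lines, conics or hyperplanes with finitely many prescribed contacts and no other tangency. We also list some consequences in statistics.

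\begin{cor}\label{cor:stat}
For general matrices $A_i$ and a general space $\cL$ of fixed dimension, the following numbers are polynomial in $n$, for $n$ large.
\begin{enumerate}
\item The ML-degree of the Gaussian model whose covariance matrices, or whose concentration matrices, are the $\sum z_iA_i$ with $z$ in an arbitrary fixed irreducible variety $X\ne\{0\}$.
\item The Euclidean distance degree of $\cL^{-1}$ for the trace form.
\item The degree of the $r$-th secant variety of $\cL^{-1}$, for fixed $r$.
\item The number of smooth quadrics in a general $d$-dimensional linear system on $\PP^{n-1}$ that are tangent to $d$ general linear spaces of fixed codimensions.
\end{enumerate}
\end{cor}

For $X$ linear, (1) gives the polynomiality conjectured in \cite{STZ}, for large $n$. Part (4) answers the question of \cite[\S8.3]{MMMSV} on products of divisors, again for large $n$.

\subsection*{Methods and earlier work}
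For hypersurfaces, polynomiality is known for several important families of problems. Examples are the generalized Pl\"ucker numbers of Feh\'er and Juh\'asz \cite{FJ} and the tautological integrals of Rennemo \cite{Re}. Zero-one laws were proved for generic plane curves by Chapuis, Hrushovski, Koiran and Poizat \cite{CHKP}, and for generic polynomials in one variable by Koiran \cite{Ko}; see also Zilber \cite{Zi}. These laws concern the truth of statements. Theorem \ref{thm:main} also counts solutions, and it applies to determinantal hypersurfaces, which are singular in general and do not move in a linear system.

The proof has three parts. In Section \ref{sec:jets} we show that the jets of the minors along a finite scheme can be varied independently. In Section \ref{sec:pol} we treat formulas without quantifiers. As in \cite{Re}, we compactify using Hilbert schemes. We then show, by a covering argument of Lusternik--Schnirelmann type, that a finite difference in $n$ vanishes. In Section \ref{sec:quant} we reduce all quantifiers to existential ones with boundedly many witnesses. The back-and-forth argument there adapts the predimension method of Hrushovski \cite{Hr}, as used in \cite{CHKP,Ko}. Its geometric input, Proposition \ref{prop:exist}, rests on Schur positivity. Sections \ref{sec:stat} and \ref{sec:types} prove Corollary \ref{cor:stat} and Theorem \ref{thm:types}.

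\section{Notation and preliminaries}

\subsection{Bordered determinants}
Fix $c\geq d$ and let $\cA_n=\Sym_n^{d+1}\times\Mat_{n\times c}$. For $a=(A,C)\in\cA_n$ we write $Q=\sum_{i=0}^dx_iA_i$, with $x_0=1$ on $\CC^d\subset\PP^d$. For $I,J\subset\{1,\dots,c\}$ of the same size, put
\[
\Delta_{IJ}=(-1)^{|I|}\det\begin{pmatrix}Q&C_J\\ C_I^T&0\end{pmatrix},\qquad \Phi_a=(\Delta_{IJ})_{I,J},
\]
where $C_I$ consists of the columns indexed by $I$. The form $\Delta_{IJ}$ has degree $n-|I|$. Where $Q$ is invertible, $\Phi_a$ is $\det Q$ times the vector of all minors of the symmetric matrix
\[
R=C^TQ^{-1}C .
\]
If the columns of $C$ are the first $c$ basis vectors, we recover the notation of the introduction.

Let $Y$ be the affine cone over the Lagrangian Grassmannian $LG(c,2c)$ in its Pl\"ucker embedding, with the vertex removed. Then $\Phi_a$ takes values in $Y\cup\{0\}$. It is a several-variable version of the Hermann--Martin map of systems theory \cite{MH}. The open set $Y^\circ=\{\Delta_{\emptyset\emptyset}\neq0\}$ is isomorphic to $\CC^*\times\Sym_c$, with coordinates $(\det Q,R)$.

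\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item The action $(A_i,C)\mapsto(gA_ig^T,gC)$ of $g\in\GL_n$ multiplies $\Phi_a$ by $(\det g)^2$.
\item For $T\in\Sym_c$, adding $CTC^T$ to $A_0$ changes $\Phi_a$ on $\CC^d$ by an automorphism of $Y$ that depends only on $T$. For general $T$ it moves a given finite set into $Y^\circ$.
\item Appending a linear form $\ell$ to $Q$ as a new diagonal block, and a zero row to $C$, multiplies $\Phi_a$ by $\ell$.
\item We have $\Phi_a(x)=0$ if and only if $Q(x)v=0$ and $C^Tv=0$ for some $v\neq0$. For fixed $x$ this condition has codimension at least $c+1$ in $\cA_n$. Hence, for general $a$, $\Phi_a$ has no zero on $\PP^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) are clear. In (2), $\det Q$ is multiplied by $\det(1+TR)$ and $R$ becomes $R(1+TR)^{-1}$. This is the action of a unipotent element of the symplectic group. The second assertion holds because a given Lagrangian is transverse to a general one.

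In (4), such a vector $v$ gives a kernel vector of each bordered matrix. Conversely, if $\Phi_a(x)=0$, then $Q(x)+CTC^T$ is singular for all $T$. Choose $T$ of minimal corank and $v\neq0$ in the kernel. By minimality $v^TCT'C^Tv=0$ for all $T'\in\Sym_c$. So $C^Tv=0$, and then $Q(x)v=0$. Finally, each $[v]\in\PP^{n-1}$ imposes $n+c$ conditions on $a$.
\end{proof}

Fix $k\geq1$. Let $\cJ$ be the space of $k$-jets at the origin of maps $\CC^d\to Y$, modulo constant scalars. It is a smooth irreducible variety, and we put $\kappa=\dim\cJ$. If $\Phi_a(y)\neq0$, we denote by $j_a(y)\in\cJ$ the class of the $k$-jet of $\Phi_a$ at $y$. For a tuple $y=(y_1,\dots,y_m)$ we write
\[
w_a(y)=\big(y_i,j_a(y_i)\big)_{1\le i\le m}\in(\CC^d\times\cJ)^m .
\]
For $c$ and $k$ large, a formula without quantifiers is simply a constructible condition on $n$, on the variables, and on $w_a(y)$. By Lemma \ref{lem:basic}(1), we may prove Theorem \ref{thm:main} for general $a\in\cA_n$. We are always free to increase $c$.

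\subsection{Characteristic classes}
For a constructible function $F$ on a smooth variety $X$, let $s(F)\in H^*(X)$ be Poincar\'e dual to $c(TX)^{-1}\cap c_*(F)$, where $c_*$ is MacPherson's transformation \cite{Mac}. If $X$ is projective, then
\begin{equation}\label{eq:chi}
\int_XF\,d\chi=\int_Xc(TX)\,s(F).
\end{equation}
If a morphism $\sigma$ of smooth varieties is transverse to a Whitney stratification adapted to $F$, then by \cite[Theorem 1.4]{Sch}
\begin{equation}\label{eq:pull}
s(F\circ\sigma)=\sigma^*s(F).
\end{equation}

The next lemma is a simple case of the positivity of Fulton--Lazarsfeld \cite{FL} and Pragacz--Weber \cite{PW}. For a vector bundle $E$ of rank $n$, put $\cA(E)=(S^2E)^{\oplus(d+1)}\oplus E^{\oplus c}$.

\begin{lemma}\label{lem:schur}
Let $Z\subset\cA_n$ be an irreducible closed $\GL_n$-invariant subvariety of codimension $p$. Its equivariant class is a nonzero combination of the Schur polynomials $s_\lambda$, $|\lambda|=p$, with nonnegative coefficients.
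\end{lemma}

\begin{proof}
Let $E$ be the universal quotient bundle on a large Grassmannian. Since $\cA(E)$ is globally generated, a general section pulls $Z$ back to an effective cycle. Its class is a nonnegative combination of Schubert classes. By Gr\"obner degeneration, the class of $Z$ is also a nonempty sum of products of the torus weights $t_i+t_j$ and $t_i$ of $\cA_n$. So it is not zero.
\end{proof}

\section{Independence of jets}\label{sec:jets}

Let $S\subset\PP^d$ be a finite subscheme. Choose coordinates with $S\subset\CC^d$, and let $Y(S)$ be the smooth variety of morphisms $S\to Y$. The map
\[
\rho_S\colon a\longmapsto\Phi_a|_S\in Y(S)
\]
is defined on the open subset of $\cA_n$ where $\Phi_a$ has no zero on $S$.

\begin{prop}\label{prop:jets}
For each $L$ there is a constant $e=e(d,c,L)$ such that the following holds for all $S$ of length at most $L$.
\begin{enumerate}
\item The critical locus of $\rho_S$ has codimension at least $n-e$ in $\cA_n$.
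\item If $n\geq e$, every point of $Y(S)$ is the image of a noncritical point.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cO$ be the coordinate ring of $S$. By Lemma \ref{lem:basic}(2) we may work in the chart $Y^\circ$, at the cost of at most $c^2$ in the codimension. So $Q$ is invertible over $\cO$, and $\rho_S=(\det Q,R)\in\cO^\times\times\Sym_c(\cO)$.

\smallskip
\emph{Claim. Let $D$ be a constant $n\times p$ matrix of rank $p$. The rows of $Q^{-1}D$ span $\cO^p$ over $\CC$, except for $A$ in a set of codimension at least $n-2(pL)^2$.}

\smallskip
Suppose the rows span a proper subspace $U$, of dimension $u$. Write $Q^{-1}D=\sum_{s=1}^uz_s\otimes f_s$, where the $f_s$ form a basis of $U$ and the $z_s\in\CC^n$ are independent. Then
\begin{equation}\label{eq:rows}
\sum_{i=0}^d\sum_{s=1}^uA_iz_s\otimes x_if_s=D .
\end{equation}
So $U'=\sum_{i=0}^dx_iU$ contains both $U$ and $\CC^p$. If $U'=U$, then $U$ is a submodule containing $\CC^p$, which is absurd. Hence $\dim U'\geq u+1$. The vectors $A_iz_s$ can be prescribed arbitrarily in the annihilator of $z_1,\dots,z_u$. Thus \eqref{eq:rows} imposes at least $(n-u)(u+1)$ conditions on $A$. The choice of $U$ and of the $z_s$ depends on at most $nu+(pL)^2$ parameters. The claim follows.

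\smallskip
We prove (1). We may assume that $n$ is large. We may also assume that $C$ has rank $c$, since this fails in codimension $n-c+1$. Complete $C$ to a matrix $D$ with $p=cL+1$ independent columns, and let $A$ be outside the exceptional set of the claim. Put $Z=Q^{-1}C$. The derivative of $(\log\det Q,-R)$ with respect to $A_0$ is
\[
H\longmapsto\big(\tr(Q^{-1}H),\,Z^THZ\big)\in\cO\oplus\Sym_c(\cO).
\]
Suppose that linear forms $\lambda,\mu$ satisfy $\lambda(\tr(Q^{-1}H))=\mu(Z^THZ)$ for all $H\in\Sym_n$. Apply $\lambda$ to each entry of $Q^{-1}$. The image of the resulting matrix $\lambda(Q^{-1})$ lies in the span of the coefficient vectors of $Z\in\CC^n\otimes\cO^c$. So its rank is at most $cL$. If $\lambda\neq0$, however, $\lambda(Q^{-1})D$ has rank $p$ by the claim. Hence $\lambda=0$. Since the rows of $Z$ span $\cO^c$, the matrices $Z^THZ$ fill $\Sym_c(\cO)$, so $\mu=0$. The derivative is therefore surjective.

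We prove (2). The inverses of the invertible linear forms span $\cO$, as one sees by expanding $(1-t\ell)^{-1}$ in $t$. Hence any $R\in\Sym_c(\cO)$ is a sum of boundedly many terms $v_iv_i^T/\ell_i$ with $v_i\in\CC^c$. For the same reason, the map sending $L$ invertible linear forms to their product is dominant onto $\cO^\times$. So every element of this group is a product of $2L$ linear forms.

Take $Q$ diagonal, with entries the $\ell_i$, then $2L$ further linear forms, then ones. Take the $v_i^T$ as the first rows of $C$, and let the other rows be zero. This realizes any pair $(\det Q,R)$. A nonempty fiber of $\rho_S$ has codimension at most $\dim Y(S)$. By (1) it contains a noncritical point when $n$ is large.
\end{proof}

\begin{cor}\label{cor:ineq}
Given $m$, the following holds for $n$ large. Let $K\subset\CC$ be any subfield, let $a\in\cA_n$, and let $y_1,\dots,y_m\in\CC^d$ be distinct points where $\Phi_a\neq0$. If $\td(a,y/K)\geq\dim\cA_n$, then
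\[
\td(a,y/K)\leq\dim\cA_n+\td(w_a(y)/K)-m\kappa .
\]
In particular, if $a$ is generic over $K$, then $\td(w_a(y)/K)\geq m\kappa$.
\end{cor}

\begin{proof}
Let $S$ be the union of the $k$-th infinitesimal neighbourhoods of the $y_i$. The critical locus of $\rho_S$ is defined over $K(y)$, and has codimension greater than $md$ for $n$ large. Since $\td(a/K(y))\geq\dim\cA_n-md$, the point $a$ is not critical. Hence $\td(a/K(w_a(y)))\leq\dim\cA_n-m\kappa$.
\end{proof}

\section{Polynomiality without quantifiers}\label{sec:pol}

\begin{thm}\label{thm:qf}
Let $\theta$ be a formula without quantifiers, in which the minors are evaluated at no more than $m$ points. For $n$ large and $a$ general, $\chi(\theta(a))$ is a polynomial in $n$ of degree at most $md$.
\end{thm}

We split $\theta(a)$ according to which of the points coincide, and integrate along the fibers of the map to the distinct points. This reduces the theorem to the same statement for
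\[
N(n)=\int_{\Conf_m}F\big(n,w_a(y)\big)\,d\chi(y).
\]
Here $\Conf_m\subset(\CC^d)^m$ is the set of tuples of distinct points, and $F$ is a constructible function on $\CC\times\Conf_m\times\cJ^m$ that does not depend on $n$. We put $r=md+1$ and assume $c\geq d+r$.

\subsection{A cohomology class independent of $n$}
For $y\in\Conf_m$, let $S_y$ be the union of the $k$-th neighbourhoods of the $y_i$. Let $\mathcal C_y\subset\cO_{S_y}$ be the $m$-dimensional space of locally constant functions. Take the closure of the graph of $y\mapsto(S_y,\mathcal C_y)$ in the product of $(\PP^d)^m$ with a Grassmann bundle over the Hilbert scheme, and resolve its singularities. We obtain:
\begin{itemize}
\item a smooth projective compactification $B$ of $\Conf_m$;
\item a flat family of finite schemes $S_b\subset\PP^d$, $b\in B$, each supported on at most $m$ points;
\item a subbundle $\mathcal C$ of the bundle of algebras $\cO$ with fibers $\cO_{S_b}$.
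\end{itemize}

Put $\cN=\cO/\mathcal C$. Locally in the classical topology, a unit of $\cO$ has a logarithm. Two branches differ by a section of $\mathcal C$ over $\Conf_m$, and hence everywhere. We get a homomorphism $\log\colon\cO^\times\to\cN$, which is a submersion. It is holomorphic, and over $\Conf_m$ it is given by a truncated power series. So it is a morphism of varieties.

The $\Delta_{IJ}$ define a fiber bundle $\mathcal Y_n\subset\bigoplus_{I,J}\cO_{\PP^d}(n-|I|)$ with fiber $Y$. We have $\mathcal Y_n=\mathcal Y_0\otimes\cO_{\PP^d}(n)$. Thus the Lagrangian Grassmann bundle $\mathcal G=\mathcal Y_n/\CC^*$ does not depend on $n$. Let $\fG\to B$ be the variety whose fiber over $b$ is the space of sections of $\mathcal G$ over $S_b$. It is a Weil restriction, and it is smooth over $B$ \cite[\S7.6]{BLR}. A general $a\in\cA_n$ gives a section
\[
\tau_a\colon B\to\fG,\qquad b\mapsto[\Phi_a|_{S_b}].
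\]

\begin{lemma}\label{lem:class}
There is a class $\beta\in H^{2md}(\fG)$ such that $N(n)=\langle\beta,(\tau_a)_*[B]\rangle$ for all large $n$ and general $a\in\cA_n$.
\end{lemma}

\begin{proof}
The sections of $\mathcal Y_n$ over the schemes $S_b$ form an $\cO^\times$-torsor over $\fG$. Pushing it out along $\log$ gives an $\cN$-torsor $\fT_n\to\fG$. In the same way, the trivializations of $\cO_{S_b}(1)$ give an $\cN$-torsor, with cocycle $h$, say. If $g$ is a cocycle for $\fT_0$, then $g+nh$ is a cocycle for $\fT_n$.

Since $\cN$ is a vector bundle, $g+\nu h$ is a cocycle for every complex number $\nu$. We obtain an affine bundle $\fT\to\CC\times\fG$ whose fiber over $\nu=n$ is $\fT_n$. Over $\Conf_m$, the form $x_0$ trivializes $h$, and the kernel of $\log$ is $(\CC^*)^m$. Hence the part of $\fT$ over $\Conf_m$ is $\CC\times\Conf_m\times\cJ^m$. Extend $F$ by zero to $\fT$. The restrictions $\Phi_a|_{S_b}$ lift $\tau_a$ to a map $\sigma_a\colon B\to\fT_n\subset\fT$, and
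\[
N(n)=\int_BF\circ\sigma_a\,d\chi .
\]

Fix an algebraic Whitney stratification of $\fT$ adapted to $F$. For all but finitely many $n$, the hypersurface $\fT_n$ is transverse to the strata. By Proposition \ref{prop:jets}(1), if $n-e>\dim B$, then a general $a$ is noncritical for all the maps $\rho_{S_b}$ at once. So $(b,a)\mapsto\sigma_a(b)$ is a submersion to $\fT_n$ over a dense open subset of $\cA_n$. By generic smoothness, a general $\sigma_a\colon B\to\fT$ is transverse to the strata. Now \eqref{eq:chi} and \eqref{eq:pull} give
\[
N(n)=\int_Bc(TB)\,\sigma_a^*s(F).
\]
The projection $\fT\to\fG$ is a homotopy equivalence, so $s(F)$ comes from a class on $\fG$. We take for $\beta$ the part of degree $2md$ of its product with $c(TB)$.
\end{proof}

\subsection{Finite differences}
Call a continuous map $b\mapsto a(b)$ from $B$ to $\cA_n$ \emph{admissible} if $\Phi_{a(b)}$ has no zero on $S_b$, for each $b$. Such a map defines a continuous section $b\mapsto[\Phi_{a(b)}|_{S_b}]$ of $\fG$.

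The forbidden subset of $B\times\cA_n$ is closed and algebraic. By Lemma \ref{lem:basic}(4) it has real codimension at least $2c+2>\dim_{\mathbb R}B+1$. By general position, any two admissible maps are homotopic through admissible maps. So they all send $[B]$ to the same class $\eta_n\in H_{2md}(\fG)$, which equals $(\tau_a)_*[B]$ for general $a$.

\begin{lemma}\label{lem:diff}
We have $\sum_{i=0}^r(-1)^i\binom ri\eta_{n+i}=0$.
\end{lemma}

\begin{proof}
Choose linear forms $\ell_1,\dots,\ell_r$, no $d+1$ of which have a common zero in $\PP^d$. Since $r>md$, the open sets $U_i=\{b:\ell_i\text{ has no zero on }S_b\}$ cover $B$. Shrink them to an open cover $(U_i')$ with $\overline{U_i'}\subset U_i$. Choose continuous functions $\varepsilon_i$ on $B$, equal to $0$ on $U_i'$ and to $1$ outside $U_i$.

Since $c-r\geq d$, there is $(A,C)\in\cA_n$ such that the last $r$ columns of $C$ vanish and $\Phi$ has no zero on $\PP^d$. For $H\subset\{1,\dots,r\}$ we define $a_H\colon B\to\cA_{n+|H|}$ as follows. For each $i\in H$, append the diagonal block $\ell_i$ to $Q$. Also append to $C$ the row with entry $\varepsilon_i(b)$ in position $c-r+i$ and zeros elsewhere.

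At a point of $S_b$, the numbers $\ell_i$ and $\varepsilon_i(b)$ are never both zero. By Lemma \ref{lem:basic}(4), $a_H$ is admissible. Let $\tau_H$ be the corresponding section of $\fG$.

If $i\notin H$ and $b\in U_i'$, passing from $H$ to $H\cup\{i\}$ multiplies $\Phi$ by $\ell_i$, which is a unit on $S_b$. Thus $\tau_H=\tau_{H\cup\{i\}}$ on $U_i'$. Represent $[B]$ by a singular cycle each of whose simplices lies in some $U_i'$. On each simplex, the terms of $\sum_H(-1)^{|H|}(\tau_H)_*$ cancel in pairs.
\end{proof}

By Lemmas \ref{lem:class} and \ref{lem:diff}, the $(md+1)$-st finite difference of $N(n)$ vanishes for large $n$. This proves Theorem \ref{thm:qf}.

\section{Quantifiers}\label{sec:quant}

\subsection{Existence of solutions}
We first show that a system with as many equations as unknowns, and with no overdetermined subsystem, is solvable outside a locus of arbitrarily large codimension.

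\begin{prop}\label{prop:exist}
Given $m,t\geq1$, the following holds for $n$ large, uniformly in $W$. Let $W\subset(\CC^d\times\cJ)^m$ be a smooth, irreducible, locally closed subvariety of dimension $m\kappa$. Assume that:
\begin{enumerate}
\item on $W$ the points $y_1,\dots,y_m$ are distinct, and none of them is constant;
\item for each $H\subset\{1,\dots,m\}$, the projection of $W$ to the factors indexed by $H$ has dimension at least $|H|\kappa$.
\end{enumerate}
Then the set of $a\in\cA_n$ for which no $y$ satisfies $w_a(y)\in W$ has codimension greater than $t$.
\end{prop}

\begin{proof}
Call $y$ a \emph{simple solution} for $a$ if $w_a(y)\in W$ and $w_a$ is transverse to $W$ at $y$. This depends only on the $(k+1)$-jets of $\Phi_a$ at the $y_i$, each up to a scalar.

\smallskip
\emph{Step 1: simple solutions occur.} Take an auxiliary size $n'$, large in terms of $m$. Consider the pairs $(y,a)$ with $w_a(y)\in W$ and $a\in\cA_{n'}$ noncritical for $\rho_{S_y}$. By Proposition \ref{prop:jets} they form a smooth variety of dimension $\dim\cA_{n'}$, which maps smoothly onto $W$. Let $V$ be a component. We show that $V\to\cA_{n'}$ is generically finite.

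Let $(y,a)$ be a generic point of $V$ over a countable field of definition $K$. Put $\epsilon=\td(y/K(a))$, and let $H$ be the set of $i$ such that $y_i$ is algebraic over $K(a)$. Let $y'$ be a conjugate of $y$ over $\overline{K(a)}$, independent from $y$ over this field. Together $y$ and $y'$ contain exactly $2m-|H|$ distinct points. The tuples $w_a(y)$ and $w_a(y')$ are generic points of $W$ that agree in the positions in $H$. By (2),
\[
\td\big(w_a(y),w_a(y')/K\big)\leq(2m-|H|)\kappa .
\]
Corollary \ref{cor:ineq} gives $\dim\cA_{n'}+\epsilon=\td(a,y,y'/K)\leq\dim\cA_{n'}$. So $\epsilon=0$.

Thus $V\to\cA_{n'}$ is \'etale on a dense open set, and there $y$ is a simple solution. By (1) we can find pairwise disjoint tuples $y^0,\dots,y^t$, and $(k+1)$-jets at their points that make each tuple a simple solution.

\smallskip
\emph{Step 2: a complete family with solutions.} Put $h=(t+1)m(k+2)$. By Proposition \ref{prop:jets}(2), some $a^\circ\in\cA_{n-th}$ has all these jets at once. Choose a linear function $z$ on $\CC^d$ that separates the points. Choose a polynomial $f(z)$ of degree $h$ that is equal to the constant $i$, modulo terms of order $k+2$, at each point of $y^i$.

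The map from $(\PP^1)^h$ to the projective space of polynomials of degree at most $h$, given by
\[
\big((u_s:v_s)\big)_{s}\longmapsto\prod_{s=1}^h(u_s^2+v_s^2z),
\]
is finite and surjective. Let $\Gamma$ be the normalization of an irreducible curve in the preimage of the line spanned by $1$ and $f$.

A point of $\Gamma^t$ gives $th$ linear forms $u_s^2+v_s^2z$. Append them to $a^\circ$ as in Lemma \ref{lem:basic}(3). This defines a section $\gamma$ of $\cA(E)$ over $\Gamma^t$, where $E$ is the sum of a trivial bundle and of the $th$ pullbacks of $\cO_{\PP^1}(1)$.

Along this section, $\Phi$ is $\Phi_{a^\circ}$ times a product of $t$ nonzero members of $\langle1,f\rangle$. Each member vanishes on at most one of the tuples $y^i$. So on some $y^i$ the product is a nonzero constant modulo terms of order $k+2$. Hence every value of $\gamma$ has a simple solution.

\smallskip
\emph{Step 3: positivity.} The set of $a\in\cA_n$ without a simple solution is closed and $\GL_n$-invariant. Suppose it has a component $Z$ of codimension $p\leq t$. Then $Z$ is invariant, and $\gamma$ avoids the associated subvariety of $\cA(E)$. So the equivariant class of $Z$ vanishes when evaluated on $E$.

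Restrict to $\Gamma^p\subset\Gamma^t$. The Chern roots of $E$ are nef, and on each factor $\Gamma$ one of them has positive degree. A Schur polynomial $s_\lambda$ with $|\lambda|=p$ has nonnegative coefficients, and it contains every squarefree monomial of degree $p$. Thus $\int_{\Gamma^p}s_\lambda(E)>0$ for all such $\lambda$. This contradicts Lemma \ref{lem:schur}.
\end{proof}

\subsection{The limit structures}
Fix a formula $\varphi$, and take $c$ and $k$ large enough for it. Let $\kk\subset\CC$ be a countable algebraically closed field containing its coefficients. From now on formulas have coefficients in $\kk$ and use these values of $c$ and $k$. There are countably many of them. For each $n$, choose $a_n\in\cA_n$ generic over $\kk$, and such that every formula has its general Euler characteristic at $a_n$.

Let $M$ be any nonprincipal ultraproduct of the structures $(\CC,n,j_{a_n})$. It is an algebraically closed field with an element $\nu$, transcendental over $\kk$, and a map $j\colon M^d\to\cJ(M)$. It is $\aleph_1$-saturated. We write $w(y)=(y_i,j(y_i))_i$.

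Put $E_0=\overline{\kk(\nu)}$. By a \emph{subfield} of $M$ we always mean an algebraically closed subfield that contains $E_0$ and has finite transcendence degree over it. For a subfield $E$, define
\[
D(E)=\{y\in E^d: j(y)\in\cJ(E)\},\qquad\delta(E)=\td(E/E_0)-\kappa\,|D(E)| .
\]
By Corollary \ref{cor:ineq} and {\L}o\'s's theorem, $D(E)$ is finite and $\delta(E)\geq0$. More generally, suppose that $b_1,\dots,b_r\in M$ are represented by sequences whose $n$-th terms are algebraically independent over $\kk(a_n)$. Adjoining these terms to the field $K$ of the corollary, we get
\begin{equation}\label{eq:free}
\delta(E)\geq r\quad\text{whenever } b_1,\dots,b_r\in E .
\end{equation}

The function $\delta$ is submodular: $\delta(\overline{EF})+\delta(E\cap F)\leq\delta(E)+\delta(F)$. Call $E$ \emph{strong} if $\delta(F)\geq\delta(E)$ for all $F\supset E$. Every subfield lies in a strong one, as one sees by minimizing $\delta$. If $E$ is strong, $F\supset E$ and $\delta(F)=\delta(E)$, then $F$ is strong.

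Let $M'$ be a second such ultraproduct. A \emph{strong isomorphism} is an isomorphism $f\colon E\to E'$ between strong subfields of $M$ and $M'$ that fixes $\kk$, preserves $\nu$, maps $D(E)$ onto $D(E')$, and commutes with $j$ on $D(E)$.

\begin{lemma}\label{lem:bf}
Strong isomorphisms preserve all formulas.
\end{lemma}

\begin{proof}
It suffices to show that $f\colon E\to E'$ extends to a strong isomorphism defined on any given strong $F\supset E$. Indeed, we can then extend $f$ or $f^{-1}$ to include any value of $j$ and any witness of a quantifier, and conclude by induction on formulas. By induction on $\td(F/E)$, we may assume that $F\neq E$ and that no strong subfield lies strictly between them.

\smallskip
\emph{Case 1: $\delta(F)=\delta(E)$.} Let $y_1,\dots,y_m$ be the points of $D(F)\setminus D(E)$, and put $w=w(y)$. Then $\td(F/E)=m\kappa$. Since $E$ is strong, each subtuple $w_H$ has transcendence degree at least $|H|\kappa$ over $E$. In particular $F=\overline{E(w)}$. Let $W$ be the locus of $w$ over $E$. We look for $y'$ in $M'$ such that $w'=w(y')$ is a generic point of $f(W)$ over $E'$.

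Suppose that some $y_i$ lies in $E^d$. Adjoining $j(y_i)$ to $E$ does not increase $\delta$, so $m=1$ by minimality. Take $y_1'=f(y_1)$. It is not in $D(E')$. Since $E'$ is strong, $j(y_1')$ is generic in $\cJ$ over $E'$, as required.

Otherwise, every small enough dense open subset of $f(W)$ defined over $E'$ satisfies the hypotheses of Proposition \ref{prop:exist}. Such a subset is defined using finitely many parameters, say $t$. Its specializations satisfy the same hypotheses for almost all $n$. Over the field generated by $\kk$ and the parameters, $a_n$ has transcendence degree at least $\dim\cA_n-t$. So $a_n$ is outside the exceptional set of the proposition. Each of these open subsets therefore contains a point $w(y')$, and saturation gives a generic one.

In both situations $f$ extends to an isomorphism $F\to F'=\overline{E'(w')}$ sending $w$ to $w'$. The $m$ new points of $D(F')$ show that $\delta(F')\leq\delta(E')$. Equality holds because $E'$ is strong. So $D(F')$ has no other new point, and $F'$ is strong.

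\smallskip
\emph{Case 2: $\delta(F)>\delta(E)$.} By minimality, $\delta(G)>\delta(E)$ whenever $E\subsetneq G\subset F$. Take $b\in F\setminus E$ and $G=\overline{E(b)}$. Then $\delta(G)=\delta(E)+1$ and $D(G)=D(E)$. For $G_1\supset G$, submodularity and the fact that $F$ is strong give $\delta(G_1)\geq\delta(G_1\cap F)\geq\delta(G)$. So $G$ is strong, and $F=G$.

Choose $b_1,\dots,b_r\in M'$ as in \eqref{eq:free}, with $r>\delta(E')$. Suppose that each $b_i$ lies in some $G_i\supset E'$ with $\delta(G_i)=\delta(E')$. By submodularity, the subfield generated by the $G_i$ has the same value of $\delta$, which contradicts \eqref{eq:free}. So for some $i$, every subfield containing $E'(b_i)$ has $\delta>\delta(E')$. Then $b_i\notin E'$, the field $F'=\overline{E'(b_i)}$ is strong, and $D(F')=D(E')$. We extend $f$ by $b\mapsto b_i$.
\end{proof}

\subsection{Bounded formulas}
Call a formula $\exists y\,\theta(z,y)$ \emph{bounded} if $\theta$ has no quantifiers, and the number of $y$ satisfying $\theta(z,y)$ for $a_n$ is bounded uniformly in $z$ and in large $n$.

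\begin{prop}\label{prop:qe}
There is a Boolean combination of bounded formulas that is equivalent to $\varphi$ for $a_n$, for all large $n$.
\end{prop}

\begin{proof}
We show that tuples $z$ in $M$ and $z'$ in $M'$ that satisfy the same bounded formulas are related by a strong isomorphism.

Among the subfields containing $z$, choose $E$ with $\delta(E)$ minimal, and then with minimal transcendence degree. It is strong. Let $y=(y_1,\dots,y_m)$ list $D(E)$, and put $w=w(y)$. By minimality $E=\overline{E_0(z,w)}$. We also have
\begin{equation}\label{eq:over}
\td\big(w/E_0(z,w_H)\big)<(m-|H|)\kappa\qquad\text{for all }H\subsetneq\{1,\dots,m\}.
\end{equation}
Indeed, the field $\overline{E_0(z,w_H)}$ either equals $E$ or has larger $\delta$.

Let $V$ be the locus of $(\nu,z,w)$ over $\kk$. Let $V^\circ\subset V$ be a dense open subset defined over $\kk$. Take it so small that the $y_i$ are distinct on it, and that each projection to $(\nu,z,w_H)$ has all its fibers of dimension less than the bound in \eqref{eq:over}. We claim that the formula
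\begin{equation}\label{eq:bounded}
\exists y\ \ (n,z,w(y))\in V^\circ
\end{equation}
is bounded. If not, then in some ultraproduct some tuple has infinitely many witnesses $y$. By the sunflower lemma, infinitely many of them agree in a proper set $H$ of positions and are otherwise pairwise disjoint. Start from the subfield generated by the tuple and by the common part $w_H$. Adjoining $r$ of the witnesses, with their jets, raises the transcendence degree by at most $r((m-|H|)\kappa-1)$. The resulting field has at least $r(m-|H|)$ points in $D$. For large $r$ this contradicts $\delta\geq0$.

So $z'$ satisfies \eqref{eq:bounded} for every such $V^\circ$. By saturation there is $y'$ in $M'$ such that $(\nu,z',w(y'))$ is generic in $V$. This gives a field embedding $f\colon E\to M'$ with $f(z)=z'$, $f(w)=w(y')$ and $\delta(f(E))\leq\delta(E)$. Hence the minimal value of $\delta$ over $z'$ is at most the minimal value over $z$. By symmetry they are equal. So $f(E)$ is strong and $D(f(E))=f(D(E))$. Thus $f$ is a strong isomorphism, and $z,z'$ agree on $\varphi$ by Lemma \ref{lem:bf}.

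Finally, list the bounded formulas as $\psi_1,\psi_2,\dots$. If the proposition fails, then for each $s$ there are two tuples, for sizes at least $s$, that agree on $\psi_1,\dots,\psi_s$ but not on $\varphi$. Taking ultraproducts contradicts what we have just shown.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a bounded formula $\exists y\,\theta(z,y)$, let $N_\theta(z)$ be the number of witnesses. This function takes values in a fixed finite set. By interpolation and Proposition \ref{prop:qe}, the indicator function of $\varphi(a_n)$ is a fixed rational polynomial in finitely many of the $N_\theta$.

A product of such functions is again of the form $N_\theta$: take the conjunction, in disjoint witness variables. Moreover $\int N_\theta\,d\chi=\chi(\theta(a_n))$. Hence, for large $n$,
\[
\chi(\varphi(a_n))=\sum_i\lambda_i\,\chi(\theta_i(a_n)),
\]
with fixed rational numbers $\lambda_i$ and fixed formulas $\theta_i$ without quantifiers. By Theorem \ref{thm:qf} this is eventually a polynomial.

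A formula without free variables has Euler characteristic $0$ or $1$, so its truth value is eventually constant. The condition $\dim\varphi(a)\geq i$ is expressed by such a formula, so the dimension is eventually constant. Cut $\varphi(a)$ by a fixed affine subspace of complementary dimension, whose coefficients are algebraically independent over $\kk$. If $a$ is generic over these coefficients, then the subspace is generic over $\kk(a)$. So the degree is the number of solutions of a new formula, to which the first part applies.
\end{proof}

\section{Gaussian models}\label{sec:stat}

Further general matrices can be included in a problem by increasing $d$ and setting the new coordinates to zero. If $G$ is such a matrix and $\partial_G$ is the derivative in its coordinate, then
\begin{equation}\label{eq:traces}
\tr(Q^{-1}G)=\partial_G\log P,\qquad\tr(Q^{-1}GQ^{-1}G)=-\partial_G^2\log P .
\end{equation}
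Derivatives of $\log P$ are homogeneous of degree zero in the jets of $P$. They may therefore be used freely in formulas.

\begin{proof}[Proof of Corollary \ref{cor:stat}]
(1) We may assume that $z_0$ does not vanish identically on $X$. The pairs consisting of a sample covariance matrix $S$ and a critical point form an affine bundle over an open subset of $X$. Its dimension is that of the space of matrices $S$. So for general $S$ there are finitely many critical points, and all have $z_0\neq0$.

Write $\sum z_iA_i=z_0Q(x)$. Up to constants, the two log-likelihood functions are
\[
-n\log z_0-\log P(x)-z_0^{-1}\partial_S\log P(x)\qquad\text{and}\qquad n\log z_0+\log P(x)-\sum s_iz_i ,
\]
where the $s_i=\tr(SA_i)$ are general constants. Their critical points on the smooth locus of $X$ are defined by formulas.

(2) For general $S$ we count the critical points of $\tr((\Sigma-S)^2)$. As in (1), they all have the form $\Sigma=z_0Q(x)^{-1}$. After a congruence, the identity matrix becomes a general matrix $G$. Up to a constant, the function is then $-z_0^2\partial_G^2\log P-2z_0\partial_S\log P$.

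(3) The secant variety has bounded dimension. Its degree is preserved by a general linear projection $\Sigma\mapsto(\tr(\Sigma G_i))_i$ to a space of fixed, large enough dimension. By \eqref{eq:traces}, the image is the closure of a set defined by an existential formula.

(4) Up to congruence, the linear spaces are defined by the vanishing of disjoint sets $I_1,\dots,I_d$ of coordinates. The formula is $P(x)\neq0$ and $\Delta_{I_iI_i}(x)=0$ for all $i$.
\end{proof}

\section{General matrices, skew-symmetric matrices and hypersurfaces}\label{sec:types}

We prove Theorem \ref{thm:types}. Symmetric matrices were used only in Lemmas \ref{lem:basic} and \ref{lem:schur}, in Proposition \ref{prop:jets}, in the construction of $a_H$ in Lemma \ref{lem:diff}, and in Steps 2 and 3 of Proposition \ref{prop:exist}. We give the changes needed in these places.

\subsection{General square matrices}
Use two borders $C,C'$ and put $R=C'^TQ^{-1}C$. Now $Y$ is the punctured cone over $G(c,2c)$. The group $\GL_n$ still acts by congruence, with $E\otimes E$ in place of $S^2E$. Lemma \ref{lem:basic}(2) holds with $CTC'^T$, $T\in\Mat_c$. In part (4), the condition is that $Q$ and $C'^T$, or $Q^T$ and $C^T$, have a common kernel vector.

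In Proposition \ref{prop:jets}, apply the claim to both $Q$ and $Q^T$. The second component of the derivative is $Z'^THZ$, where $Z'=(Q^T)^{-1}C'$. The same rank comparison proves (1), and arbitrary matrices of rank one are used in (2). In Lemma \ref{lem:diff}, append the same rows to $C$ and $C'$.

\subsection{Skew-symmetric matrices}
Here $\Phi_a$ is $\Pf Q$ times the vector of principal Pfaffians of $R=C^TQ^{-1}C$. Its components have degrees $n-|I|/2$, and $Y$ is the variety of nonzero pure spinors. The matrix $T$ is skew-symmetric. Each diagonal entry $\ell$ is replaced by the block $\left(\begin{smallmatrix}0&\ell\\-\ell&0\end{smallmatrix}\right)$.

In Lemma \ref{lem:basic}(4), the kernel of minimal dimension has dimension at least two, while its image under $C^T$ has dimension at most one. So the criterion is unchanged. The codimension is now at least $c$, so we take $c>d$.

The proof of Proposition \ref{prop:jets} is the same, with decomposable two-forms in place of the $v_iv_i^T$. In Lemma \ref{lem:diff}, each block receives two new rows, with $\varepsilon_i(b)$ in two separate columns, and we take $c>d+2r$. In Proposition \ref{prop:exist}, each line bundle occurs twice in $E$.

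\subsection{Hypersurfaces}
Let $\cA_n$ be the space of $(c+1)$-tuples of forms of degree $n$, the first of which is $P$. Put $\Phi_a=a$ and $Y=\CC^{c+1}\setminus\{0\}$. For $n\geq L$, restriction to $S$ is a surjective linear map, which gives Proposition \ref{prop:jets}.

In Lemma \ref{lem:diff}, start from $d+1$ forms $a$ without a common zero. Put $a_H=a\otimes v_1\otimes\dots\otimes v_r$, padded with zeros, where
\[
v_i=(\ell_i,\varepsilon_ix_0,\dots,\varepsilon_ix_d)\ \text{ for } i\in H,\qquad v_i=(1,0,\dots,0)\ \text{ for } i\notin H .
\]
This requires $c+1\geq(d+1)(d+2)^r$. The map $a_H$ is admissible, and on $U_i'$ adding $i$ to $H$ multiplies it by $\ell_i$.

In Proposition \ref{prop:exist}, the set of $a$ without a simple solution is a closed cone. It meets the $(t+1)$-dimensional space $\{q(f)\,a^\circ:\deg q\leq t\}$ only at the origin, because a nonzero $q$ cannot vanish at all of $0,\dots,t$. So its codimension is greater than $t$. This completes the proof of Theorem \ref{thm:types}. \qed

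\section{Future directions}

Theorem \ref{thm:qf} bounds the degree of the polynomial when there are no quantifiers. Our proof gives no explicit value of $n$ from which polynomiality holds.

\begin{question}
Which formulas have a polynomial answer for all $n$, as in \cite{MMMSV}? How large can the threshold be in general?
\end{question}

The homogeneity required in Definition \ref{def:formula} excludes equations such as $P(x)=P(y)$. Formulas also do not include mixed traces such as $\tr(Q(x)^{-1}A_1Q(y)^{-1}A_2)$.

\begin{question}
Does Theorem \ref{thm:main} remain true, possibly with quasi-polynomials, when these are allowed?
\end{question}

\end{document}
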